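# A short proof of the convergence of discrete snakes with stable branching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marzouk found the exact tail condition under which a random walk indexed by a size-conditioned Galton–Watson tree with stable branching converges uniformly to the Brownian snake on the stable tree. We give a short proof of the full theorem. We group the vertices by the dyadic order of their number of descendants. Each group is a union of paths, and the branching property controls their lengths. This gives a Rosenthal inequality for the whole tree, and tightness follows after one truncation. No Hölder estimate on the height process is needed.

## 1. Introduction

### 1.1 The theorem

Let $\mu$ be an aperiodic law on $\{0,1,2,\dots\}$ with mean $1$ and $\mu(0)>0$. Assume that $\mu$ is in the domain of attraction of a stable law of index $\alpha\in(1,2]$. Thus there is an increasing positive sequence $(B_n)$ such that, for i.i.d. $\xi_i$ with law $\mu$, the variables $(\xi_1+\dots+\xi_n-n)/B_n$ converge to the law with Laplace transform $\exp(\lambda^\alpha)$. Put
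$$a_n=n/B_n,\qquad \beta=1-1/\alpha\in(0,1).$$
The sequence $(a_n)$ is regularly varying with index $\beta$.

Let $T_n$ be a Galton–Watson plane tree with offspring law $\mu$, conditioned to have $n+1$ vertices. We consider only those $n$ for which the conditioning makes sense, which include all large $n$. As usual, vertices are words of positive integers. We write $|x|$ for the generation of $x$, $x\preceq y$ if $x$ is an ancestor of $y$ (possibly $x=y$), and $x\wedge y$ for the last common ancestor. The height of the tree is $\operatorname{ht}(T_n)=\max_x|x|$.

Given $T_n$, attach i.i.d. copies $Y_x$ of a real random variable $Y$ to the $n$ non-root vertices. The position of $x$ is
$$S_x=\sum_{\varnothing\prec z\preceq x}Y_z .$$
Assume that $\mathbb EY=0$ and $\Sigma^2=\mathbb EY^2\in(0,\infty)$.

Let $u_0,\dots,u_n$ be the vertices in lexicographical order, and let $v_0,\dots,v_{2n}$ be the contour sequence. Define four rescaled processes on $[0,1]$ by linear interpolation of
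$$H_n\big(\tfrac in\big)=\frac{|u_i|}{a_n},\quad C_n\big(\tfrac k{2n}\big)=\frac{|v_k|}{a_n},\quad H^{\rm sp}_n\big(\tfrac in\big)=\frac{S_{u_i}}{\Sigma\sqrt{a_n}},\quad C^{\rm sp}_n\big(\tfrac k{2n}\big)=\frac{S_{v_k}}{\Sigma\sqrt{a_n}} .$$

Let $\mathcal H$ be the normalised excursion of the $\alpha$-stable height process. Let $\mathcal S$ be the head of the Brownian snake driven by $\mathcal H$. Given $\mathcal H$, this is the continuous centred Gaussian process with covariance $\min_{[s,t]}\mathcal H$ at times $s\le t$.

**Theorem 1** (Marzouk [10, Theorem 1]). *The convergence in distribution*
$$(H_n,\,C_n,\,H_n^{\rm sp},\,C_n^{\rm sp})\longrightarrow(\mathcal H,\mathcal H,\mathcal S,\mathcal S)$$
*holds in the sense of finite-dimensional marginals. It holds in $\mathcal C([0,1],\mathbb R^4)$ if and only if*
$$n\,\mathbb P\big(|Y|\ge\sqrt{a_n}\big)\longrightarrow0. \tag{T}$$

### 1.2 Previous proofs

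Janson and Marckert [9] proved the theorem when $\mu$ has an exponential moment. They used a Hölder estimate on the contour process due to Gittenberger [7].

Marzouk [10] proved the general case in two stages.

1. He proves a uniform Hölder estimate on $H_n$. This uses the Łukasiewicz path, Doney's asymptotics for ladder epochs, a Tauberian theorem, cyclic shifts, the local limit theorem, a mirror tree and a spinal decomposition.
2. Following [9], he cuts the displacements at an intermediate polynomial scale and shows that no ancestral line carries two large ones. He then applies Kolmogorov's criterion to the small ones.

Two later works treat more general displacements by other methods, but neither contains Theorem 1. Addario-Berry, Donderwinkel, Goldschmidt and Mitchell [1] require a third moment of $\mu$ for uniform convergence. Duquesne and Rebei [6] treat general Lévy trees by a coupling, and they note that their main theorem recovers the optimal condition on $Y$ only up to a logarithmic factor. To my knowledge, [10] is the only previous proof at full strength.

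### 1.3 What is new

We replace both stages of [10] by one inequality. Given $T_n$, attach i.i.d. copies $X_z$ of a random variable $X$ to the non-root vertices, and put
$$\Omega_X(r)=\max\Big\{\Big|\sum_{x\prec z\preceq y}X_z\Big| \;:\; x\preceq y \text{ in } T_n,\ |y|-|x|\le r\Big\}.$$
This is the modulus of continuity of the walk along ancestral lines.

**Theorem 2.** *Let $p>1+1/\beta$. There is a constant $K$ such that, for all $n\ge1$, all $r\ge0$ and every centred $X$ in $L^{2p}$,*
$$\mathbb E\big[\Omega_X(r)^{2p}\big]\le K\Big(r\,a_n^{p-1}\,(\mathbb EX^2)^p+n\,\mathbb E|X|^{2p}\Big).$$

The proof is elementary and ignores the planar order of the tree. The last term has no logarithmic loss, so we can truncate $Y$ directly at the level $\sqrt{a_n}$ that appears in (T). None of the tools listed in stages 1 and 2 appears in our argument.

The decomposition by subtree size is the centroid path decomposition known in the theory of algorithms [3]. The related heavy path decomposition of Galton–Watson trees is studied in [4]. The view of $T_n$ as a Markov branching tree is that of Haas and Miermont [8]. Truncation followed by Rosenthal's inequality is already used in [9, 10].

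## 2. What we use

From now on $p>1+1/\beta$ is fixed, so $p>2$. The letter $K$ denotes constants that depend only on $\mu$, $(B_n)$ and the exponents involved.

**(D) Duquesne's theorem** [5]. We have $(H_n,C_n)\to(\mathcal H,\mathcal H)$ in distribution in $\mathcal C([0,1],\mathbb R^2)$.

This qualitative statement about the unlabelled tree is also the starting point of [10]. For Theorem 2 we need only its consequence that the variables $\operatorname{ht}(T_n)/a_n$ are tight.

**(B) The branching property.** Fix a word $x$. Condition on $x\in T_n$ and on the *pruned tree*, obtained by erasing the strict descendants of $x$. Since $n$ is fixed, the pruned tree determines the number $m$ of erased vertices. The subtree rooted at $x$ then has the law of $T_m$. This holds because $\mathbb P(T_n=t)$ is proportional to the product, over the vertices of $t$, of $\mu(\text{number of children})$.

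**(R) Rosenthal's inequality** [11, Theorem 2.9], combined with Doob's $L^{2p}$ inequality. For i.i.d. copies $X_i$ of a centred variable $X$,
$$\mathbb E\max_{k\le \ell}|X_1+\dots+X_k|^{2p}\le K\big(\ell^p(\mathbb EX^2)^p+\ell\,\mathbb E|X|^{2p}\big).$$

**Regular variation.** Put
$$b_j=\max_{1\le m\le 2^{j+1}}a_m\quad(j\ge0),\qquad J=\lfloor\log_2n\rfloor .$$
A regularly varying sequence of positive index is asymptotically equivalent to its running maximum [2, Theorems 1.5.3 and 1.9.5]. Hence
$$b_{j+1}/b_j\to2^\beta,\qquad a_n\le b_J\le Ka_n. \tag{1}$$
We combine (1) with the following comparison to a geometric series. If $c_j>0$ and $c_{j+1}/c_j\to\rho$, then
$$\sum_{j\le J}c_j=O(c_J)\ \text{ if }\rho>1,\qquad \sum_{j\le J}c_j=O(1)\ \text{ if }\rho<1. \tag{2}$$

## 3. Proof of Theorem 2

The *size* of a vertex is its number of descendants, itself included. For $0\le j\le J$, let *layer $j$* be the set of non-root vertices whose size lies in $[2^j,2^{j+1})$. The layers partition the $n$ non-root vertices.

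A vertex of layer $j$ has at most one child in layer $j$, since otherwise its size would exceed $2^{j+1}$. So each connected component of layer $j$ is a segment of an ancestral line. We call these components *$j$-strands* and read them away from the root.

Sizes decrease along ancestral lines, so an ancestral line meets at most one $j$-strand. The subtrees rooted at the first vertices of the $j$-strands are therefore disjoint. Each has at least $2^j$ vertices, so
$$\text{there are at most } n2^{-j}\ \ j\text{-strands}. \tag{3}$$

**Lemma 3.** *Write $\#\gamma$ for the number of vertices of a strand $\gamma$. For every $q\ge1$,*
$$\mathbb E\sum_{j\text{-strands }\gamma}(\#\gamma)^q\le K\,n2^{-j}\,b_j^{\,q}.$$

*Proof.* By tightness, there is $\kappa>0$ such that $\mathbb P(\operatorname{ht}(T_m)\ge\kappa a_m)\le\frac12$ for all $m\ge1$. Put $h=\lceil\kappa b_j\rceil$. Then $h\le Kb_j$, because $b_j\ge b_0>0$. Moreover,
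$$\mathbb P(\operatorname{ht}(T_m)\ge h)\le\tfrac12\qquad\text{for }0\le m<2^{j+1}.$$

Let $N_k$ be the number of $j$-strands with more than $k$ vertices. For a word $x$, let $A_x$ be the event that $x$ is the $(k+1)$-th vertex of a $j$-strand. Then $N_k=\sum_x\mathbf 1_{A_x}$.

The event $A_x$ depends only on the sizes of $x$ and of its ancestors, and these are determined by the tree pruned at $x$. By (B), conditionally on $A_x$, the subtree rooted at $x$ has height at least $h$ with probability at most $\frac12$. It must have such a height if the strand of $x$ has more than $k+h$ vertices. Summing over $x$ gives
$$\mathbb EN_{k+h}\le\tfrac12\,\mathbb EN_k .$$
With (3), this yields $\mathbb EN_{ih}\le2^{-i}\,n2^{-j}$ for all $i\ge0$. Therefore
$$\mathbb E\sum_\gamma(\#\gamma)^q\le\sum_{i\ge0}\big((i+1)h\big)^q\,\mathbb EN_{ih}\le n2^{-j}h^q\sum_{i\ge0}(i+1)^q2^{-i}.\qquad\square$$

*Proof of Theorem 2.* Since $\Omega_X(r)=\Omega_X(\lfloor r\rfloor)$ and $\Omega_X(0)=0$, we may assume that $r$ is a positive integer.

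Cut each strand into consecutive *blocks* of $r$ vertices, the last block being possibly shorter. For a block $I$, let $M_I$ be the largest absolute value of the sum of the $X_z$ over an initial segment of $I$. Let $M_j$ be the maximum of $M_I$ over the blocks of layer $j$, with $M_j=0$ if the layer is empty.

A segment of an ancestral line with at most $r$ vertices meets at most two blocks of each layer. Its sum within a block $I$ is at most $2M_I$ in absolute value. Hence
$$\Omega_X(r)\le4\sum_{j=0}^JM_j. \tag{4}$$

The blocks of a strand $\gamma$ satisfy
$$\sum_I\#I=\#\gamma,\qquad \sum_I(\#I)^p\le r\sum_I(\#I)^{p-1}\le r\,(\#\gamma)^{p-1}.$$
Bound $M_j^{2p}$ by the sum of $M_I^{2p}$ over the blocks of layer $j$. Apply (R) to each block conditionally on $T_n$, and then apply Lemma 3 with $q=p-1$ and $q=1$. Writing $\sigma^2=\mathbb EX^2$, we get
$$\begin{aligned}\mathbb EM_j^{2p}&\le K\,\mathbb E\sum_{j\text{-strands }\gamma}\Big(r\sigma^{2p}(\#\gamma)^{p-1}+\#\gamma\cdot\mathbb E|X|^{2p}\Big)\\ &\le K\,n2^{-j}\Big(r\sigma^{2p}b_j^{p-1}+b_j\,\mathbb E|X|^{2p}\Big).\end{aligned}$$
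By (4) and Minkowski's inequality,
$$\|\Omega_X(r)\|_{2p}\le K\big(nr\sigma^{2p}\big)^{\frac1{2p}}\sum_{j=0}^J\big(2^{-j}b_j^{p-1}\big)^{\frac1{2p}}+K\big(n\,\mathbb E|X|^{2p}\big)^{\frac1{2p}}\sum_{j=0}^J\big(2^{-j}b_j\big)^{\frac1{2p}}.$$

Now use (1) and (2). Since $(p-1)\beta>1$, the first sum is at most a constant times its last term, hence at most $K(a_n^{p-1}/n)^{1/(2p)}$. Since $\beta<1$, the second sum is bounded. Raising to the power $2p$ finishes the proof. $\square$

## 4. Truncation

**Lemma 4.** *Let $Z\ge0$ satisfy $n\,\mathbb P(Z\ge a_n)\to0$, and let $q>1/\beta$. Then $n\,\mathbb E[Z^q;\,Z<a_n]=o(a_n^q)$.*

*Proof.* Since $b_{j-1}\ge a_{2^j}$, the numbers $\varepsilon_j=2^j\,\mathbb P(Z\ge b_{j-1})$ tend to $0$. Since $a_n\le b_J$,
$$\mathbb E[Z^q;\,Z<a_n]\le b_0^q+\sum_{j=1}^Jb_j^q\,\mathbb P(Z\ge b_{j-1})=b_0^q+\sum_{j=1}^J\varepsilon_j\,2^{-j}b_j^q .$$
The successive ratios of $2^{-j}b_j^q$ tend to $2^{q\beta-1}>1$. By (2) and (1), the right side is $o(2^{-J}b_J^q)=o(a_n^q/n)$. $\square$

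**Corollary 5.** *If (T) holds, then for every $\varepsilon>0$,*
$$\lim_{\delta\downarrow0}\ \limsup_{n\to\infty}\ \mathbb P\big(\Omega_Y(\delta a_n)>\varepsilon\sqrt{a_n}\big)=0 .$$

*Proof.* Put $Y'=Y\mathbf 1_{\{Y^2<a_n\}}$ and $X=Y'-\mathbb EY'$, and define $Y'_z$ and $X_z$ from $Y_z$ in the same way. Then $\mathbb EX^2\le\Sigma^2$. Lemma 4 with $Z=Y^2$ and $q=p$ gives
$$n\,\mathbb E|X|^{2p}\le 2^{2p}\,n\,\mathbb E|Y'|^{2p}=o(a_n^p).$$
So Theorem 2 yields
$$\mathbb E\big[\Omega_X(\delta a_n)^{2p}\big]\le K\big(\Sigma^{2p}\delta+o(1)\big)\,a_n^p .$$

Since $Y$ is centred, $|\mathbb EY'|\le\mathbb E[|Y|;\,Y^2\ge a_n]\le\Sigma^2/\sqrt{a_n}$. By (T), with probability tending to $1$ we have $Y_z=Y'_z$ for all $z$. On that event,
$$\Omega_Y(\delta a_n)\le\Omega_X(\delta a_n)+\delta\,\Sigma^2\sqrt{a_n}.$$
When $\delta\Sigma^2\le\varepsilon/2$, Markov's inequality therefore bounds the $\limsup$ in the statement by $K(2\Sigma/\varepsilon)^{2p}\delta$. $\square$

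## 5. Proof of Theorem 1

It remains to pass from the tree to its coding functions. Write
$$\operatorname{osc}(f,\eta)=\sup_{|s-t|\le\eta}|f(s)-f(t)|,$$
and let $F_n$ denote either $H_n^{\rm sp}$ or $C_n^{\rm sp}$. We use two standard identities, valid for every plane tree:
$$|v_k\wedge v_l|=\min_{k\le i\le l}|v_i|\quad(k\le l),\qquad u_i=v_{2i-|u_i|}. \tag{5}$$
The second holds because, on first reaching $u_i$, the contour has made $i$ steps away from the root and $i-|u_i|$ steps towards it.

Let $V(t,\eta)=\{v_k:|k/(2n)-t|\le\eta\}$ and $\eta_n=(\operatorname{ht}(T_n)+2)/(2n)$. Since $a_n=o(n)$, (D) shows that $\eta_n\to0$ in probability. The identities (5) give two facts.

* **(a)** Any two vertices of $V(t,\eta)$ are at graph distance at most $2a_n\operatorname{osc}(C_n,2\eta)$.
* **(b)** The value $\Sigma\sqrt{a_n}\,F_n(t)$ is a convex combination of the positions of two vertices of $V(t,\eta_n)$. The vertices and the weights depend only on $T_n$ and $t$.

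### Finite-dimensional convergence

Fix $t_1,\dots,t_d\in[0,1]$ and $\lambda_1,\dots,\lambda_d\in\mathbb R$, and put $x_k=v_{\lfloor2nt_k\rfloor}$. Then
$$\sum_k\lambda_kS_{x_k}=\sum_{z\ne\varnothing}w_zY_z,\qquad\text{where } w_z=\sum_k\lambda_k\mathbf 1_{\{z\preceq x_k\}}.$$
By (5) and (D), the following convergence in distribution holds jointly with (D):
$$Q_n:=\frac1{a_n}\sum_{z\neq\varnothing}w_z^2=\sum_{k,l}\lambda_k\lambda_l\frac{|x_k\wedge x_l|}{a_n}\ \longrightarrow\ Q:=\sum_{k,l}\lambda_k\lambda_l\min_{[t_k\wedge t_l,\,t_k\vee t_l]}\mathcal H .$$

The weights $w_z$ are bounded by $\sum_k|\lambda_k|$, and $\mathbb Ee^{\mathrm i\theta Y/\Sigma}=\exp(-\theta^2/2+o(\theta^2))$ as $\theta\to0$. Taking the product over $z$ gives
$$\mathbb E\Big[\exp\Big(\mathrm i\sum_k\frac{\lambda_kS_{x_k}}{\Sigma\sqrt{a_n}}\Big)\,\Big|\,T_n\Big]=\exp\Big(-\frac{Q_n}2\,(1+o(1))\Big),$$
where the $o(1)$ is uniform over trees. The left side has modulus at most $1$. Hence, for every bounded continuous functional $G$,
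$$\mathbb E\Big[G(H_n,C_n)\exp\Big(\mathrm i\sum_k\frac{\lambda_kS_{x_k}}{\Sigma\sqrt{a_n}}\Big)\Big]\to\mathbb E\big[G(\mathcal H,\mathcal H)e^{-Q/2}\big]=\mathbb E\Big[G(\mathcal H,\mathcal H)\,e^{\mathrm i\sum_k\lambda_k\mathcal S_{t_k}}\Big].$$
Thus $\big(S_{x_k}/(\Sigma\sqrt{a_n})\big)_k$ converges in distribution to $(\mathcal S_{t_k})_k$, jointly with (D).

Given $T_n$, the second moment of $S_x-S_y$ is $\Sigma^2$ times the distance between $x$ and $y$. Since $x_k\in V(t_k,\eta_n)$, facts (a) and (b) give
$$\mathbb E\Big[\Big(F_n(t_k)-\frac{S_{x_k}}{\Sigma\sqrt{a_n}}\Big)^2\,\Big|\,T_n\Big]\le2\operatorname{osc}(C_n,2\eta_n).$$
The right side tends to $0$ in probability by (D). So both $H_n^{\rm sp}(t_k)$ and $C_n^{\rm sp}(t_k)$ differ from $S_{x_k}/(\Sigma\sqrt{a_n})$ by a term that tends to $0$ in probability. This proves the first assertion.

### Sufficiency of (T)

If $x$ and $y$ are at distance at most $r$, then passing through $x\wedge y$ shows that $|S_x-S_y|\le2\Omega_Y(r)$.

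Suppose that $\eta_n\le\eta$ and $|s-t|\le\eta$. The vertices given by (b) for $F_n(s)$ and $F_n(t)$ then all lie in $V(t,2\eta)$. By (a),
$$\Sigma\sqrt{a_n}\,|F_n(s)-F_n(t)|\le2\,\Omega_Y\big(2a_n\operatorname{osc}(C_n,4\eta)\big).$$
Consequently, for all $\varepsilon,\delta,\eta>0$,
$$\begin{aligned}\mathbb P\big(\operatorname{osc}(F_n,\eta)>2\varepsilon/\Sigma\big)\le{}&\mathbb P(\eta_n>\eta)+\mathbb P\big(2\operatorname{osc}(C_n,4\eta)>\delta\big)\\&+\mathbb P\big(\Omega_Y(\delta a_n)>\varepsilon\sqrt{a_n}\big).\end{aligned}$$
Let $n\to\infty$, then $\eta\downarrow0$, then $\delta\downarrow0$. The first two terms vanish by (D), and the third by Corollary 5. Since $F_n(0)=0$, both spatial processes are tight in $\mathcal C([0,1],\mathbb R)$. Together with (D) and the finite-dimensional convergence, this gives convergence in $\mathcal C([0,1],\mathbb R^4)$.

### Necessity of (T)

The contour crosses every edge, so
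$$\max_z|Y_z|\le\Sigma\sqrt{a_n}\,\operatorname{osc}\big(C_n^{\rm sp},\tfrac1{2n}\big).$$
If $C_n^{\rm sp}$ converges in distribution in $\mathcal C([0,1],\mathbb R)$, this oscillation tends to $0$ in probability. Writing $\pi_n=\mathbb P(|Y|\ge\sqrt{a_n})$, we obtain
$$e^{-n\pi_n}\ge(1-\pi_n)^n=\mathbb P\big(\max_z|Y_z|<\sqrt{a_n}\big)\longrightarrow1 .$$
Hence $n\pi_n\to0$, which is (T). This completes the proof of Theorem 1. $\square$

## 6. Two by-products

**Other trees.** The proof of Theorem 2 used only (B), the tightness of $\operatorname{ht}(T_n)/a_n$, and the regular variation of $(a_n)$ with some index $\beta\in(0,1)$. Theorem 2 and Corollary 5 therefore hold for every family of random plane trees with these three properties, whether or not they are Galton–Watson trees.

**Non-centred snakes.** The same inequality gives the convergence in [10, Theorem 2]. Drop the earlier assumptions on $Y$, and suppose only that $\mathbb E|Y|<\infty$ and $n\,\mathbb P(|Y|\ge a_n)\to0$. Then
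$$\frac1{a_n}\max_{x\in T_n}\big|S_x-|x|\,\mathbb EY\big|\longrightarrow0\quad\text{in probability}. \tag{6}$$

To prove this, put $Y'=Y\mathbf 1_{\{|Y|<a_n\}}$ and $X=Y'-\mathbb EY'$. Dominated convergence gives $\mathbb EY'\to\mathbb EY$ and $\mathbb EX^2=o(a_n)$. Lemma 4 with $Z=|Y|$ and $q=2p$ gives $n\,\mathbb E|X|^{2p}=o(a_n^{2p})$. By Theorem 2, $\Omega_X(Ra_n)/a_n\to0$ in probability for each fixed $R$.

With probability tending to $1$, no displacement is truncated. If in addition $\operatorname{ht}(T_n)\le Ra_n$, the left side of (6) is at most
$$\Omega_X(Ra_n)/a_n+R\,|\mathbb EY'-\mathbb EY|.$$
Since the variables $\operatorname{ht}(T_n)/a_n$ are tight, (6) follows.
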